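\documentclass[11pt]{amsart}
\usepackage{mathptmx, amssymb, amsmath, mathtools, enumerate, colonequals, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\trdeg{\operatorname{trdeg}}
\def\AA{\mathbf{A}}
\def\PP{\mathbf{P}}
\def\ZZ{\mathbf{Z}}
\def\FFp{\mathbf{F}_{\!p}}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
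\def\frakm{\mathfrak{m}}
\def\frakp{\mathfrak{p}}
\def\et{\acute{e}t}
\def\RG{R\underline\Gamma}

\begin{document}
\title{A direct proof of perverse Artin vanishing in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this paper is to give a short proof of a theorem of Bhatt, Blickle, Lyubeznik, Singh, and Zhang: in characteristic $p$, compactly supported pushforward along an affine map is perverse $t$-exact on \'etale $\mathbf{F}_{\!p}$-sheaves. The proof uses neither a Riemann-Hilbert correspondence nor Grothendieck duality. Instead, it reduces the main assertion to the case of one non-constructible sheaf, the structure sheaf of a relative affine line.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Artin's vanishing theorem, in the form given in \cite[\S4.1]{BBDG}, says that $f_!$ is perverse left $t$-exact when $f$ is an affine map of varieties and the coefficients are prime to the characteristic. For $\FFp$-coefficients in characteristic~$p$, the perverse $t$-structure was constructed by Gabber \cite{Gabber}. Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ} discovered that $f_!$ is then $t$-exact on both sides. This fact drives several of their applications to local cohomology, such as the embedding independence of Lyubeznik numbers.

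The proofs known to us begin by moving the problem to coherent sheaves. In \cite{BBLSZ}, this is done with the Riemann-Hilbert correspondence of Bhatt-Lurie \cite{BL}. One transports the standard $t$-structure across Grothendieck duality, descends it to the quotient of coherent Frobenius complexes by nilpotent ones, and compares the outcome with Gabber's $t$-structure. The theorem then follows from duality and Serre vanishing on a compactification. Baudin \cite{Baudin} deduces it from an anti-equivalence between perverse sheaves and Cartier crystals, which is built from Grothendieck duality and the correspondence of B\"ockle-Pink \cite{BP}. In both cases, most of the work goes into finding a coherent model of the correct depth for a given perverse sheaf. We show that no such model is needed.

\subsection*{Results}

We give a new proof of \cite[Theorem~1.1]{BBLSZ}:

\begin{theorem}[Perverse Artin vanishing]
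\label{thm:intro}
Fix a field $k$ of characteristic $p$. For every affine morphism $f\colon X\to Y$ between $k$-schemes of finite type, the functor
\[
f_!\colon D^b_c(X_{\et},\FFp)\longrightarrow D^b_c(Y_{\et},\FFp)
\]
is perverse $t$-exact. Consequently, the compactly supported cohomology of a perverse $\FFp$-sheaf on an affine variety is concentrated in degree $0$.
\end{theorem}

The statement we prove, Theorem~\ref{thm:main}, allows arbitrary bounded below complexes, and any $Y$ that has a dimension function and embeds locally in a regular $\FFp$-scheme. It thus also contains the versions over $F$-finite bases in \cite[Theorem~5.3]{BBLSZ} and \cite{Baudin}.

Formal reductions lead to the projection $f\colon X=\AA^1_Y\to Y$, with $Y$ regular and affine. Right $t$-exactness is then a classical fact about curves. For left $t$-exactness, we regard $\calO_X$ as an \'etale $\FFp$-sheaf, and compare it with the sheaves $\calS_a$ of solutions to systems of equations $v_i=\sum_j a_{ij}v_j^p$. There are three steps:
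\begin{enumerate}[\quad\rm(1)]
\item The complex $f_!\calS_a$ is a sheaf of the same form, placed in degree $1$ --- (\S\ref{ss:line}).

\item Every map from a constructible sheaf to $\calO_X$ factors through some $\calS_a$ --- (\S\ref{ss:factor}).

\item Left $t$-exactness can be tested on the single sheaf $\calO_X$ --- (\S\ref{ss:test}).
\end{enumerate}
Beyond the general formalism of \'etale cohomology, the inputs are Hensel's lemma, Galois descent, the cohomology of line bundles on $\PP^1$, and basic properties of regular rings, including flatness of Frobenius.

Each step has antecedents. In (1), we realize extension by zero by twisting with a power of the ideal of the boundary. This device goes back at least to Deligne \cite{Deligne}, and is also used in \cite{BP} and in the original proof in \cite{BBLSZ}; we need it only for a trivial bundle on the line. Step (2) combines Lyubeznik's arguments with roots of $F$-modules \cite[\S2]{Lyubeznik} and a degree estimate of the kind found in \cite{Christol, Anderson}. It applies them to the functor $\Hom(-,\calO_X)$, which underlies the correspondence of Emerton-Kisin \cite{EK}. Step (3) uses Grothendieck's d\'evissage by supports, and is an \'etale analog of Kashiwara's description of coconnective quasi-coherent complexes through flatness \cite[Proposition~4.6]{Kashiwara}. What we believe to be new is the reduction of the theorem to the non-constructible sheaf $\calO_X$, after which these elementary arguments suffice. No result of the papers cited in this paragraph is assumed.

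\subsection*{Notation}

All rings and schemes are noetherian and of characteristic $p$. A \emph{sheaf} is an \'etale sheaf of $\FFp$-vector spaces, not necessarily constructible, and $D^+(X)$ is the bounded below derived category of sheaves on $X$. The symbols $D^{\le n}$ and $D^{\ge n}$ refer to the standard $t$-structure. The functor $f_!$ is derived, while $g_*$ is not. Over a field, compactly supported cohomology means $f_!$ for the structure map $f$.

A quasi-coherent sheaf (or a module, if $X$ is affine) is regarded as a sheaf in this sense by forgetting the module structure. Maps between such sheaves need therefore only be additive. For a column vector $v$, we write $v^{(p)}$ for the vector of $p$-th powers of its entries.

\section{Recollections on \'etale $\FFp$-sheaves}

In this section, we fix the definition of perversity and list the general facts to be used.

\subsection{The perverse $t$-structure}

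For a closed subset $Z\subset X$ with open complement $j\colon U\to X$, there is an exact triangle $\RG_ZK\to K\to Rj_*j^*K$. For a point $x\in X$, write $i_x\colon\Spec\kappa(x)\to X$ for its inclusion, and set $i_x^!K\colonequals i_x^*\RG_{\overline{\{x\}}}K$.

\begin{definition}[Support and cosupport conditions]
\label{def:perv}
Given a function $d\colon X\to\ZZ$, set
\begin{align*}
{}^pD^{\le0}(X)&\colonequals\{K\in D^+(X)\mid i_x^*K\in D^{\le -d(x)}\text{ for every }x\in X\},\\
{}^pD^{\ge0}(X)&\colonequals\{K\in D^+(X)\mid i_x^!K\in D^{\ge -d(x)}\text{ for every }x\in X\}.
\end{align*}
If $f\colon X\to Y$ is of finite type and $d$ is given on $Y$, we always equip $X$ with the function
\begin{equation}
\label{eq:d}
d(x)\colonequals d(f(x))+\trdeg\big(\kappa(x)/\kappa(f(x))\big).
\end{equation}
This convention is compatible with composition.
\end{definition}

One calls $d$ a \emph{dimension function} if it drops by exactly $1$ along each immediate specialization. Any two dimension functions differ by a locally constant function. On a regular scheme, $x\mapsto-\dim\calO_{X,x}$ is a dimension function.

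\begin{example}[The middle perversity]
\label{ex:middle}
Let $A$ be a field or an $F$-finite local ring, and put $d(\frakp)=\dim A/\frakp$ on $\Spec A$. For $X$ of finite type over $A$, formula~\eqref{eq:d} gives the dimension function of the normalized dualizing complex \cite[Duality for Schemes, \S Dimension functions]{SP}, which is the function used in \cite{BBLSZ}. Over a field, it is simply $d(x)=\dim\overline{\{x\}}$. The \emph{perverse $t$-structure} on $D^b_c(X_{\et},\FFp)$ is the one cut out by Definition~\ref{def:perv}; see \cite[Theorem~10.3]{Gabber} and Remark~\ref{rmk:compare}. Our arguments use only the two defining conditions, and not the existence of perverse truncations.
\end{example}

\subsection{Reminders on \'etale cohomology}
\label{ss:facts}

The following facts are standard:
\begin{enumerate}[\quad\rm(1)]
\item (Quasi-coherent sheaves \cite[VII, \S4]{SGA4}) Passage from quasi-coherent sheaves to \'etale sheaves is exact, and commutes with filtered colimits and with $Rg_*$, hence also with $\RG_Z$. Since regular local rings are Cohen-Macaulay, it follows that $i_y^!\calO_Y\in D^{\ge\dim\calO_{Y,y}}$ for each point $y$ of a regular scheme~$Y$.

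\item (Limits \cite[VII, \S3 and \S5]{SGA4}) The functors $R^ng_*$, and hence the functors $\calH^n\RG_Z$, commute with filtered colimits of sheaves. If $V$ is a cofiltered limit of affine schemes $V_\alpha$ over $X$, then $H^n(V,K)=\varinjlim H^n(V_\alpha,K)$ for $K\in D^+(X)$.

\item (Constructible sheaves \cite[IX, \S2]{SGA4}) Every sheaf is the filtered union of its constructible subsheaves. Every constructible sheaf on an affine scheme $X$ is the cokernel of a map $u'_!\FFp\to u_!\FFp$, where $u$ and $u'$ are \'etale maps from affine schemes to $X$.

\item (Compact supports \cite[XVII, \S5]{SGA4}) If $f=\overline f\circ j$, with $j$ an open immersion and $\overline f$ proper, then $f_!\colonequals R\overline f_*\circ j_!$ depends only on $f$. It is compatible with composition and base change, and preserves $D^b_c$.
\end{enumerate}

\section{Solution sheaves}

This section contains the two calculations behind the theorem. Both concern the following generalization of the Artin-Schreier equation.

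\begin{lemma}
\label{lem:lang}
Let $(A,\frakm)$ be a strictly henselian local ring, and let $b\in M_r(A)$. The map $w\mapsto w-bw^{(p)}$ on $A^r$ is surjective. It is bijective if the entries of $b$ lie in $\frakm$.
\end{lemma}

\begin{proof}
The formula defines an endomorphism of the additive group scheme $\AA^r_A$, which is \'etale since its Jacobian matrix is the identity. By Hensel's lemma, the solutions of an equation $w-bw^{(p)}=w_0$ over $A$ correspond bijectively to those over $A/\frakm$. We may thus assume that $A$ is a separably closed field, and the second claim becomes trivial. For the first, we use Lang's argument. Over an algebraic closure of $A$, the image is an open subgroup of a connected group, so it is everything. The fiber over $w_0$ is therefore a non-empty \'etale $A$-scheme, and so has a rational point.
\end{proof}

\begin{construction}[Solution sheaves]
Let $X=\Spec R$, and let $a\in M_r(R)$ for some $r\ge0$. Write $\calS_a\subset\calO_X^r$ for the sheaf of solutions of $v=av^{(p)}$. Applying Lemma~\ref{lem:lang} on stalks gives an exact sequence
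\begin{equation}
\label{eq:AS}
0\longrightarrow\calS_a\longrightarrow\calO_X^r\xrightarrow{\ v\,\mapsto\, v-av^{(p)}\ }\calO_X^r\longrightarrow0.
\end{equation}
The matrix $a$ need not be invertible. For instance, if $r=1$ and $a=g^{p-1}$, then $\calS_a$ is the extension by zero of the constant sheaf on $\Spec R[1/g]$.
\end{construction}

\subsection{Compactly supported cohomology on the line}
\label{ss:line}

We first show that solution sheaves are stable under compactly supported pushforward along the affine line, up to a shift.

\begin{proposition}
\label{prop:line}
Let $Y=\Spec B$, let $f\colon\Spec B[t]\to Y$ be the projection, and let $a\in M_r(B[t])$. Then $f_!\calS_a\simeq\calS_{a'}[-1]$ for some square matrix $a'$ over $B$.
\end{proposition}

\begin{proof}
Factor $f$ as $\AA^1_Y\xrightarrow{\ j\ }\PP^1_Y\xrightarrow{\ \overline f\ }Y$. Choose $m\ge1$ larger than the degrees of all entries of $a$, and set $\calE\colonequals\calO_{\PP^1_Y}(-m\infty)^r$. On the chart with coordinate $z=1/t$, the sections of $\calE$ are the vectors $z^mw$ with $w\in\calO^r$, and
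\[
a\,(z^mw)^{(p)}=z^m\cdot bw^{(p)},\qquad\text{where } b\colonequals z^{(p-1)m}a\text{ has entries in }zB[z].
\]
Thus $v\mapsto av^{(p)}$ extends to a $p$-linear endomorphism $\phi$ of $\calE$. By Lemma~\ref{lem:lang}, the map $1-\phi$ is surjective on all stalks, and bijective on the stalks along $z=0$. We obtain an exact sequence
\[
0\longrightarrow j_!\calS_a\longrightarrow\calE\xrightarrow{\ 1-\phi\ }\calE\longrightarrow0.
\]
Now $R\overline f_*\calE\simeq\calO_Y^{r(m-1)}[-1]$. The endomorphism of $\calO_Y^{r(m-1)}$ induced by $\phi$ is $p$-linear, so it has the form $w\mapsto a'w^{(p)}$. The claim follows by applying $R\overline f_*$ to the sequence above, and using~\eqref{eq:AS} for $a'$.
\end{proof}

As a byproduct, we recover the classical bound on the $p$-cohomological dimension of the line; compare \cite[X, \S5]{SGA4}.

\begin{corollary}
\label{cor:curve}
Let $k$ be an algebraically closed field, and $G$ a sheaf on $\AA^1_k$. Then $H^n_c(\AA^1_k,G)=0$ for $n\ge2$. If the generic stalk of $G$ is zero, the same holds for $n=1$.
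\end{corollary}

\begin{proof}
By \S\ref{ss:facts}\,(2) and (3), we may assume that $G$ is constructible. Let $L$ be its geometric generic stalk. If $L=0$, then $G$ has finite support, and its higher cohomology vanishes. In general, it follows by excision that the groups $H^n_c(\AA^1_k,G)$ with $n\ge2$ can be computed on any dense open subset, so they depend only on the Galois module $L$. By Proposition~\ref{prop:line}, it suffices to realize $L$ as the generic stalk of some $\calS_a$.

By Galois descent, $L\otimes_{\FFp}k(t)^{\mathrm{sep}}$ has a basis of Galois invariant vectors. The Frobenius of the second factor has fixed space $L$, and is given in this basis by $v\mapsto av^{(p)}$ with $a\in M_r(k(t))$. Multiplying the basis by a nonzero $g\in k[t]$ replaces $a$ with $g^{p-1}a$, so we can arrange that $a\in M_r(k[t])$.
\end{proof}

\subsection{Approximating the structure sheaf}
\label{ss:factor}

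Next, we show that the structure sheaf of a regular affine scheme is approximated by solution sheaves.

\begin{notation}
Fix a regular ring $R$, and write $F^*$ for base change of $R$-modules along the Frobenius of $R$. This functor is exact by Kunz's theorem \cite{Kunz}. For an \'etale $R$-algebra $S$, the relative Frobenius
\begin{equation}
\label{eq:relfrob}
F^*S\longrightarrow S,\qquad \lambda\otimes s\longmapsto\lambda s^p,
\end{equation}
is an isomorphism \cite[Tag~0EBS]{SP}. For an $R$-submodule $N\subset S$, it therefore identifies $F^*N$ with the $R$-span $N^{[p]}\subset S$ of the $p$-th powers of elements of $N$.
\end{notation}

\begin{lemma}
\label{lem:root}
Every element of an \'etale $R$-algebra $S$ lies in a finitely generated $R$-submodule $N\subset S$ such that $N\subset N^{[p]}$.
\end{lemma}

\begin{proof}
Choose algebra generators $x_1,\dots,x_n$ of $S$, and let $S_e$ be the $R$-span of the monomials of degree at most $e$. As $S=S^{[p]}$, there is an integer $c$ such that $S_c^{[p]}$ contains the finitely many monomials $x^\beta$ with all exponents less than $p$. Any monomial of degree at most $e$ can be written as $x^\beta(x^\gamma)^p$, with $\beta$ as above and $|\gamma|\le e/p$, and so lies in $S_{c+|\gamma|}^{[p]}$. Hence $S_e\subset S_e^{[p]}$ whenever $e\ge2c$, and we may take $N=S_e$ for large $e$.
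\end{proof}

\begin{proposition}
\label{prop:factor}
Let $G$ be a constructible sheaf on $X=\Spec R$. Every map $\sigma\colon G\to\calO_X$ factors through $\calS_a$ for some square matrix $a$ over $R$.
\end{proposition}

\begin{proof}
Choose a presentation of $G$ as in \S\ref{ss:facts}\,(3). Applying $\Hom(-,\calO_X)$ gives an exact sequence
\[
0\longrightarrow\Hom(G,\calO_X)\longrightarrow S\xrightarrow{\ \delta\ }S',
\]
where $S$ and $S'$ are \'etale $R$-algebras. Both maps commute with all endomorphisms of the sheaf $\calO_X$, so they are $R$-linear and commute with $p$-th powers. In particular, $F^*\delta$ is identified with $\delta$ under~\eqref{eq:relfrob}.

Regard $\sigma$ as an element of $S$, choose $N\ni\sigma$ as in Lemma~\ref{lem:root}, and set $M\colonequals N\cap\ker\delta$. Applying the exact functor $F^*$ to the sequence $0\to M\to N\to S'$ shows that
\[
M^{[p]}=N^{[p]}\cap\ker\delta\ \supset\ M.
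\]
Choose generators $v_1,\dots,v_r$ of $M$ with $v_1=\sigma$. As the $v_i^p$ generate $M^{[p]}$, the vector $v=(v_i)$ satisfies $v=av^{(p)}$ for some $a\in M_r(R)$. Each $v_i$ is a map $G\to\calO_X$, and this equation says that $v\colon G\to\calO_X^r$ takes values in $\calS_a$. Composing with the first projection recovers $\sigma$.
\end{proof}

\section{Perverse $t$-exactness for affine maps}

In this section, we establish a criterion for left $t$-exactness, and combine it with the preceding calculations to prove the theorem.

\subsection{Testing on the structure sheaf}
\label{ss:test}

The next proposition says, roughly, that on a regular affine scheme all of ${}^pD^{\ge0}$ can be built from the structure sheaf.

\begin{proposition}
\label{prop:test}
Let $X=\Spec R$ be regular, with $d(x)=-\dim\calO_{X,x}$. Let $T\colon D^+(X)\to D^+(\FFp)$ be a triangulated functor to complexes of vector spaces. Assume that $T$ preserves $D^{\ge0}$, and that each $T^n\colonequals H^n\circ T$ commutes with filtered colimits of sheaves. If $T(\calO_X)\in D^{\ge e}$, then $T(K)\in D^{\ge e}$ for every $K\in{}^pD^{\ge0}(X)$.
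\end{proposition}

\begin{proof}
Fix $m$, and consider complexes of sheaves $C$ whose terms vanish in degrees below $m$. Since $T$ preserves $D^{\ge0}$, discarding the terms of degree above $n+1$ does not change $T^n(C)$. Induction on the number of terms thus gives:
\begin{enumerate}[\quad\rm(i)]
\item If $T(C^i)\in D^{\ge l}$ for each term $C^i$, then $T(C)\in D^{\ge l+m}$.
\item Each $T^n$ commutes with filtered colimits of such complexes.
\end{enumerate}

\emph{Residue fields}: Fix a point $x\in X$ with prime ideal $\frakp$, and set $c=\dim R_\frakp$. The module $R_\frakp$ is the filtered colimit of the modules $R[1/g]$ for $g\notin\frakp$, and each of these is a filtered colimit of copies of $R$. Hence $T(R_\frakp)\in D^{\ge e}$. The Koszul complex resolves $\kappa(x)$ by finite free $R_\frakp$-modules placed in degrees $-c,\dots,0$, so (i) gives $T(\kappa(x))\in D^{\ge e-c}$. The same bound then holds for every $\kappa(x)$-vector space, regarded as an $R$-module.

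\emph{Complexes pushed forward from a point}: Let $I$ be an injective sheaf on $\Spec\kappa(x)$. The inclusion $I\to I\otimes_{\FFp}\calO_{\Spec\kappa(x)}$ splits. By Galois descent, its target is the sheaf attached to a $\kappa(x)$-vector space. Thus $i_{x*}I$ is a summand of a sheaf treated in the previous paragraph, and $T(i_{x*}I)\in D^{\ge e-c}$.

Now fix $K\in{}^pD^{\ge0}(X)$. As $i_x^!K\in D^{\ge c}$, it is represented by a complex of injectives in degrees $\ge c$. By (i), we get
\begin{equation}
\label{eq:point}
T(Ri_{x*}i_x^!K)\in D^{\ge e}\qquad\text{for every }x\in X.
\end{equation}

\emph{Induction on supports}: Write $K_Z\colonequals\RG_ZK$. We show by noetherian induction that $T(K_Z)\in D^{\ge e}$ for every closed $Z\subset X$; the case $Z=X$ is the proposition. We may assume that $Z$ is non-empty. Fix $n<e$ and a generic point $x$ of $Z$. Each affine open neighborhood $j_U\colon U\to X$ of $x$ gives a triangle
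\[
K_{Z-U}\longrightarrow K_Z\longrightarrow Rj_{U*}j_U^*K_Z,
\]
and $T^n(K_{Z-U})=0$ by induction. Passing to the colimit over $U$, we obtain an injection
\begin{equation}
\label{eq:inj}
T^n(K_Z)\lhook\joinrel\longrightarrow\varinjlim_U T^n(Rj_{U*}j_U^*K_Z).
\end{equation}
Let $J$ be a bounded below injective resolution of $K_Z$. By (ii), the target of~\eqref{eq:inj} is $T^n(\varinjlim j_{U*}j_U^*J)$. By \S\ref{ss:facts}\,(2), the complex $\varinjlim j_{U*}j_U^*J$ represents $Rh_*h^*K_Z$, where $h\colon\Spec\calO_{X,x}\to X$ is the limit of the maps $j_U$. As $x$ is a generic point of $Z$, the complex $h^*K_Z$ is supported at the closed point, and $i_x^*K_Z=i_x^!K$. Hence $Rh_*h^*K_Z\simeq Ri_{x*}i_x^!K$, so the target of~\eqref{eq:inj} vanishes by~\eqref{eq:point}.
\end{proof}

\subsection{The vanishing theorem}

We now prove Theorem~\ref{thm:intro}, in the following setting.

\begin{notation}
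\label{not:base}
Fix a scheme $Y$ with a dimension function $d$. Assume that $Y$ is covered by affine open subsets whose coordinate rings are quotients of regular $\FFp$-algebras. This is clear for schemes of finite type over a field. It also holds for $F$-finite schemes, since every $F$-finite noetherian ring is a quotient of a regular $\FFp$-algebra \cite[Remark~13.6]{Gabber}; see \cite[\S3]{BBST} for an exposition. In particular, every scheme in Example~\ref{ex:middle} is allowed.
\end{notation}

\begin{theorem}[Exactness of $f_!$ for affine maps]
\label{thm:main}
Let $f\colon X\to Y$ be affine and of finite type. Then $f_!$ carries ${}^pD^{\le0}(X)$ into ${}^pD^{\le0}(Y)$, and ${}^pD^{\ge0}(X)$ into ${}^pD^{\ge0}(Y)$.
\end{theorem}

\begin{proof}
\emph{Reduction to the line}: The claim is local on $Y$, and is unaffected by adding a constant to $d$. We may thus assume that $Y$ is connected and closed in a regular affine scheme $Y'$, and that $d$ is the restriction of the function $y\mapsto-\dim\calO_{Y',y}$. Choose a closed immersion $X\to\AA^n_{Y'}$ over $Y'$. Pushforward along a closed immersion leaves $i_x^*$ and $i_x^!$ unchanged at points of the subscheme, and both vanish at all other points. It therefore preserves and detects each condition in Definition~\ref{def:perv}, so we may replace $f$ with $\AA^n_{Y'}\to Y'$.

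This map is a composite of projections from affine lines. For a point $x\in\AA^1_W$ above $w\in W$, one has
\[
\dim\calO_{\AA^1_W,x}=\dim\calO_{W,w}+1-\trdeg\big(\kappa(x)/\kappa(w)\big),
\]
so $d+\dim\calO$ is constant at each stage. After shifting $d$ once more, we are reduced to the case where $Y$ is regular and affine, $X=\AA^1_Y$, and
\[
d(y)=-\dim\calO_{Y,y}-1\quad\text{for }y\in Y,\qquad d(x)=-\dim\calO_{X,x}\quad\text{for }x\in X.
\]
Fix a point $y\in Y$ and an algebraic closure $k$ of $\kappa(y)$, and write $\overline y$ for the resulting geometric point.

\emph{Right $t$-exactness}: Let $K\in{}^pD^{\le0}(X)$. By~\eqref{eq:d}, the restriction of $\calH^n(K)$ to the fiber $\AA^1_k$ vanishes for $n>-d(y)$, and has zero generic stalk for $n=-d(y)$. Base change gives a spectral sequence
\[
E_2^{m,n}=H^m_c(\AA^1_k,\calH^n(K))\ \Longrightarrow\ \calH^{m+n}(f_!K)_{\overline y}.
\]
By Corollary~\ref{cor:curve}, the terms with $m+n>-d(y)$ vanish. Thus $i_y^*f_!K\in D^{\le-d(y)}$.

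\emph{Left $t$-exactness}: Set $c=\dim\calO_{Y,y}$ and $T(K)\colonequals(i_y^!f_!K)_{\overline y}$. We must show that $T(K)\in D^{\ge c+1}$ for $K\in{}^pD^{\ge0}(X)$. The functor $T$ preserves $D^{\ge0}$. Each $T^n$ commutes with filtered colimits of sheaves, by \S\ref{ss:facts}\,(2) and the spectral sequence of a composite. By Proposition~\ref{prop:test}, it is therefore enough to show that $T^n(\calO_X)=0$ for $n\le c$.

We have $i_y^!\calO_Y\in D^{\ge c}$ by \S\ref{ss:facts}\,(1), so~\eqref{eq:AS} gives $i_y^!\calS_{a'}\in D^{\ge c}$ for every solution sheaf $\calS_{a'}$ on $Y$. Proposition~\ref{prop:line} then shows that $T^n(\calS_a)=0$ for $n\le c$ and every solution sheaf $\calS_a$ on $X$. Finally, any class in $T^n(\calO_X)$ comes from $T^n(G)$ for some constructible subsheaf $G\subset\calO_X$. By Proposition~\ref{prop:factor}, the inclusion of $G$ factors through a solution sheaf, so the class is zero when $n\le c$.
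\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The first assertion is Theorem~\ref{thm:main}, with $d$ as in Example~\ref{ex:middle}, restricted to $D^b_c$. The second is the case $Y=\Spec k$, where the perverse $t$-structure is the standard one.
\end{proof}

\begin{remark}[Comparison with the definition via Frobenius modules]
\label{rmk:compare}
In \cite[\S4.4]{BBLSZ}, the perverse $t$-structure is introduced through coherent sheaves, and it is identified with Gabber's in \cite[\S4.5]{BBLSZ}. A reader who starts from that definition can check the agreement directly, as follows.

By construction, a connective (resp.\ coconnective) object in that sense is the fiber of $1-\phi$ on a complex $M\in D^b_{coh}(X)$ with a $p$-linear endomorphism $\phi$, where the Grothendieck dual of $M$ lies in $D^{\ge0}$ (resp.\ $D^{\le0}$). Local duality gives $M_x\in D^{\le-d(x)}$ (resp.\ $R\Gamma_x(M_x)\in D^{\ge-d(x)}$) for all $x$. Thus $M$, viewed as an \'etale complex, lies in ${}^pD^{\le0}(X)$ (resp.\ ${}^pD^{\ge0}(X)$). The second condition passes to the fiber of $1-\phi$. So does the first, since $1-\phi$ is surjective on each $\calH^n(M)$: on a stalk, lift $\phi$ to a finite free module and apply Lemma~\ref{lem:lang}. Each half of one $t$-structure is therefore contained in the corresponding half of the other, which forces the two to be equal.
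\end{remark}

\end{document}
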